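\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\title{The cohomology of the overconvergent site: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{pf}{\par\noindent\textbf{Proof : }}{\hfill$\Box$\par\medskip}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\AN}{\mathrm{AN}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Le Stum proved that the cohomology of a finitely presented module on the
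overconvergent site is de Rham cohomology, and hence agrees with rigid
cohomology. We give a short and elementary proof, over an arbitrary base and
for an arbitrary non trivial valuation. The strong fibration theorem is
derived from the valuative criterion of properness and the inversion of a
power series. The cohomological part uses only Tate's acyclicity theorem,
general sheaf theory and integration from $0$ to $1$.

\tableofcontents

\section*{Introduction}

Let $K$ be a complete ultrametric field of characteristic zero, with valuation
ring $\mathcal V$ and residue field $k$. Berthelot's rigid cohomology of a
$k$-variety $X$ is the de Rham cohomology of an analytic germ, namely the tube
of $X$ in a formal scheme $P$ that is proper and smooth around $X$. Le Stum
removed the choice of $P$ by collecting all germs over $X$ into one site. He
identified the finitely presented modules on this \emph{overconvergent site}
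with overconvergent isocrystals in \cite{LS1}, and computed their cohomology
in \cite{LS2}.

His main theorem (Theorem \ref{derham} below) takes place over a base
$(C\subset S\leftarrow O)$. If $P\to S$ is proper and smooth at $X$, if
$V=P_K\times_{S_K}O$ and if $E$ is finitely presented, it gives a canonical
isomorphism
$$
Rp_{X/C,O*}E\simeq Ru_*\bigl(E_{X,V}\otimes i_X^{-1}\Omega^\bullet_{V/O}\bigr),
$$
where $i_X$ is the inclusion of the tube in $V$ and $u$ is the map between the
tubes. The comparison with relative rigid cohomology follows (Proposition
\ref{rigcomp}), and in particular
$$
H^i_{\rig}(X/K,E)=H^i((X/\mathcal V)_{\AN^\dagger},E).
$$

The outline of the proof goes back to Grothendieck \cite{Gro}. Write
$Z=(X,V)$. For each object $T$ of the site, the projection $T\times Z\to T$ is
locally a fibration in open polydiscs. Its relative de Rham complex therefore
resolves $E_T$. As $T$ varies, these complexes form a resolution of $E$, the
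\emph{linearization}, whose cohomology is the de Rham cohomology of $Z$. We
keep this outline and replace the argument at each step.

\begin{enumerate}
\item \emph{The fibration.} Following Berthelot \cite{Ber}, the proof in
\cite{LS2} modifies the formal schemes by blowing up, by Chow's lemma and by
cutting out an auxiliary subscheme of a projective space. It then relies on
Temkin's theorem on properness \cite{Tem} and on Berkovich's results on
\'etale morphisms. We use none of these. We lift the coordinates of a single
point to analytic functions, and the valuative criterion shows that finitely
many such lifts suffice near that point. The trivialization is then an
explicit power series.
\item \emph{The localization.} The fibration is trivial only locally for the
Grothendieck topology. In \cite{LS2} this is handled by a global comparison of
overconvergent cohomology for two topologies, together with a localization on
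$X$. We simply restrict Tate's \v Cech complex to the tube.
\item \emph{The Poincar\'e lemma.} The proof in \cite{LS2} takes the case of
the open disc from \cite{LSbook} and proceeds by induction with the
Gauss--Manin connection. We contract the polydisc to its centre. The parameter
of the contraction runs over a \emph{compact} disc, so we never compute the
coherent cohomology of an open one.
\item \emph{The linearization.} Godement's resolution gives it directly as a
complex of sheaves. Differential operators on the site, and the base change
theorem used to construct them, are not needed.
\end{enumerate}

The closest earlier work is \cite{LS2}, its published form \cite{LSmem}, and
the extension to adic spaces and constructible coefficients, under noetherian
hypotheses, in \cite{LSgeo,LScris}. The latter also goes through a strong
fibration theorem and a derived linearization, and already localizes on the
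analytic side only. Bhatt and de Jong \cite{BdJ} avoid linearization in
crystalline cohomology by a cosimplicial argument, which D'Addezio \cite{DA}
applies to convergent cohomology; that method addresses the fourth step and
takes a Poincar\'e lemma as input. Zhang \cite{Zha} obtains rigid cohomology
from a different topos, and Qin \cite{Qin} obtains it from an analytic stack
when the valuation is discrete.

Several of our devices are borrowed. The description of a germ at a point $x$
by valuation rings of $\widetilde{\mathcal H}(x)$ is Temkin's idea \cite{Tem}.
Rescaling by a Jacobian determinant is a classical step in Hensel's lemma
\cite[III, \S4]{Bou}. Homotopies parametrized by the overconvergent closed
disc come from Monsky and Washnitzer \cite{MW}; see also \cite{CCMT}. In each
case we prove what we need, and no result of \cite{LS2} is used.

Section 1 recalls the definitions. Section 2 proves the fibration theorem and
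section 3 constructs the linearization. Section 4 contains two consequences of
Tate's theorem. These three sections are independent of each other, and
section 5 combines them. The appendix treats varieties with no global
embedding.

\section*{Conventions}

The valuation of $K$ is non trivial, not necessarily discrete, and
$\mathfrak m$ is the maximal ideal of $\mathcal V$. The hypothesis
$\mathrm{char}\,K=0$ enters only through Lemma \ref{disc}. Analytic spaces are
strictly $K$-analytic in the sense of Berkovich. Algebraic varieties and
formal schemes have locally finite affine coverings. Formal schemes are locally
topologically of finite presentation over $\mathcal V$. (Charts killed by a
non zero ideal of $\mathcal V$ are also allowed in \cite{LS2}; they have empty
generic fibre and play no role.) Complexes are bounded below.

Besides the valuative and Jacobian criteria, we use three standard facts.
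\begin{itemize}
\item \emph{Anticontinuity.} For a formal scheme $Q$, the set of points of
$Q_K$ that specialize into a given closed subset of $Q_k$ is open.
\item \emph{Tate's theorem} (\cite[8.2.1]{BGR}, \cite[\S1.3]{Berk}). For a
coherent sheaf on an affinoid space, the augmented \v Cech complex of a finite
covering by affinoid domains is exact. Its higher cohomology vanishes, for both
the usual and the Grothendieck topology.
\item \emph{Proper base change} (\cite[\S\S2.5--2.6]{KS}). If $q$ is a proper
map of locally compact Hausdorff spaces, the stalk $(R^mq_*\mathcal M)_x$ is
$H^m(q^{-1}(x),\mathcal M)$. The cohomology of a compact subset of such a space
is the direct limit of the cohomology of its open neighborhoods.
\end{itemize}

\section{The overconvergent site}

We recall the definitions of \cite{LS1,LS2}, with lighter notation.

\subsection{Germs}

A \emph{germ} $T$ is an analytic space $W$ together with a locally closed
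subset $|T|$, each point of which has an affinoid neighborhood in $W$. A
morphism $T'\to T$ is an analytic map defined near $|T'|$ that sends $|T'|$
into $|T|$. Two maps are identified if they agree near $|T'|$. An affinoid
domain $W_1\subset W$ \emph{induces} the germ $(W_1,|T|\cap W_1)$. We denote by
$\mathbf D^n$ the germ of $\mathbf A^n$ along the open unit polydisc, and by
$\mathbf B$ the germ of $\mathbf A^1$ along the closed unit disc.

We write $\mathcal O_T$ for the restriction of $\mathcal O_W$ to $|T|$. For a
morphism $\pi:T'\to T$, we write $\Omega^\bullet_{T'/T}$ for the restriction of
$\Omega^\bullet_{W'/W}$ to $|T'|$. If $\mathcal F$ is an $\mathcal O_T$-module,
we set
$$
\DR_{T'/T}(\mathcal F)=\bigl(\pi^{-1}\mathcal F\otimes_{\pi^{-1}\mathcal O_T}
\Omega^\bullet_{T'/T},\ 1\otimes d\bigr).
$$
If $\mathcal F$ is finitely presented, it is locally the restriction of a
coherent sheaf, since a presentation matrix extends to a neighborhood. The
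same then holds for each term of $\DR_{T'/T}(\mathcal F)$.

\begin{dfn}
The morphism $\pi$ is \emph{acyclic} if
$\mathcal F\to R\pi_*\DR_{T'/T}(\mathcal F)$ is an isomorphism for every
finitely presented $\mathcal O_T$-module $\mathcal F$.
\end{dfn}

\subsection{The site}

Let $Y\subset Q$ be a locally closed immersion of a $k$-variety into a formal
scheme, and let $W\to Q_K$ be an analytic map. A point $w\in W$ has a
specialization $\tilde w\in Q_k(\widetilde{\mathcal H}(w))$, where
$\widetilde{\mathcal H}(w)$ is the residue field of the valued field
$\mathcal H(w)$. The \emph{tube} $\tube Y_W$ is the set of those $w$ for which
$\tilde w$ lies in $Y$.

The triple $T=(Y\subset Q\leftarrow W)$, also written $(Y,W)$, is an
\emph{analytic variety over $\mathcal V$} if it is \emph{good}: the points of
the tubes of $Y$ in $Q_K$ and in $W$ have affinoid neighborhoods. It then has an
underlying germ, with $|T|=\tube Y_W$. A morphism $T'\to T$ consists of a
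morphism $f:Y'\to Y$ and a morphism of germs $g$ such that
$\widetilde{g(w)}=f(\tilde w)$ in $Y(\widetilde{\mathcal H}(w))$ for all
$w\in|T'|$. This is the ``geometric pointwise compatibility'' of \cite{LS2}, as
one sees by extending scalars to $\mathcal H(w)$.

Fix an analytic variety $(C\subset S\leftarrow O)$ and a morphism of
$k$-varieties $X\to C$. An object of the site $X/(C,O)$ is an analytic variety
$T=(Y,W)$ over $(C,O)$, together with a $C$-morphism $f:Y\to X$. Each open
subset of $|T|$ defines a subobject of $T$, and the coverings of $T$ are the
open coverings of $|T|$. The product of two objects is
$$
T\times T'=(Y\times_XY'\subset Q\times Q'\leftarrow W\times_OW').
$$

\begin{dfn}
A \emph{geometric realization} of $X$ over $(C,O)$ is an object $Z=(X,V)$ given
by a commutative diagram
$$
\xymatrix{X\ar@{^{(}->}[r]\ar[d]&P\ar[d]&V\ar[l]\ar[d]\\
C\ar@{^{(}->}[r]&S&O\ar[l]}
$$
in which $V=P_K\times_{S_K}O$ and $P\to S$ is proper and smooth at $X$. The last
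condition means that, for each $\xi\in X$, the morphism is smooth at $\xi$ and
the closure of $\xi$ in $P_k$ is proper over $S_k$.
\end{dfn}

These are the hypotheses of the main theorem of \cite{LS2}, except that we do
not need $P$ to be flat over $\mathcal V$. (The cartesian square is called the
left one in the statement there, but the proof uses the right one.)

\subsection{Sheaves and crystals}

An abelian sheaf $F$ on the site amounts to a sheaf $F_T$ on each $|T|$, its
\emph{realization}, together with transitive maps $g^{-1}F_T\to F_{T'}$ for all
$g:T'\to T$, which are isomorphisms when $T'$ is open in $T$. Exactness can be
tested on realizations.

We abbreviate $p_{X/C,O*}$ to $p_*$. A section of $p_*F$ over an open subset
$\Theta\subset\tube C_O$ is a compatible family of sections $s_T\in F(T)$,
indexed by the objects $T$ whose tube maps into $\Theta$.

The sheaves $\mathcal O_T$ form a sheaf of rings $\mathcal O^\dagger$. Let $E$
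be a finitely presented $\mathcal O^\dagger$-module. Its realizations are
finitely presented. Since pull-back is right exact, $E$ is a \emph{crystal}:
$g^*E_T\simeq E_{T'}$ for all $g:T'\to T$.

Let $Z$ be any object, with ambient space $V$. Write $u:|Z|\to\tube C_O$ for the
structural map and $\Omega_Z^\bullet$ for the restriction of
$\Omega^\bullet_{V/O}$ to $|Z|$. The first infinitesimal neighborhood of the
diagonal in $V\times_OV$ defines an object $Z^{(1)}$ with two projections
$p_1,p_2$ to $Z$. The connection on $E_Z$ is
$$
\nabla s=p_2^*s-p_1^*s\in\ker(E_{Z^{(1)}}\to E_Z)=E_Z\otimes\Omega^1_Z .
$$
For another object $T$, the same formula on $T\times Z^{(1)}$ gives a
connection on $E_{T\times Z}$ relative to $T$. It kills the sections coming from
$E_T$, so it equals $1\otimes d$. Pull-back along the second projection
$\rho:T\times Z\to Z$ therefore commutes with the differentials:
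\begin{equation}\label{pull}
\rho^*:\rho^{-1}(E_Z\otimes\Omega^\bullet_Z)\longrightarrow
\DR_{T\times Z/T}(E_T).
\end{equation}
Taking $T=Z$ and restricting to the diagonal, one also sees that $\nabla^2=0$.

\section{The strong fibration theorem}

We begin with an inverse function theorem. Its hypotheses are imposed on $|T|$
only, but the inverse is defined on a neighborhood. This is where
overconvergence comes from.

\begin{lem}\label{inverse}
Let $T$ be a germ whose ambient space $W=\mathcal M(A)$ is affinoid, and let
$A_0\subset A$ be a bounded subring. Let
$$
\Phi(t)=c+Jt+\sum_{m\ge2}\Phi_m(t)\in A_0[[t_1,\dots,t_n]]^n,
$$
with $\Phi_m$ homogeneous of degree $m$. If $|c_1|,\dots,|c_n|<1$ and
$|\det J|=1$ on $|T|$, then $\Phi$ defines an automorphism of
$T\times\mathbf D^n$ over $T$.
\end{lem}

\begin{pf}
Put $e=\det J$, let $J'$ be the adjugate matrix of $J$, and set
$$
\Psi(t)=t+J'\sum_{m\ge2}e^{m-2}\Phi_m(t).
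$$
This series has coefficients in $A_0$ and its linear part is the identity, so
its formal inverse has coefficients in $A_0$ too. A series over $A_0$ without
constant term converges on $W\times\mathbf D^n$ and has absolute value $<1$
there. Hence $\Psi$ is an automorphism of $W\times\mathbf D^n$.

On the neighborhood $\{\max_j|t_j|<|e|\}$ of $|T\times\mathbf D^n|$ we have
$$
\Phi(t)=c+eJ\,\Psi(t/e).
$$
The maps $t\mapsto t/e$ and $t\mapsto c+eJt$ are automorphisms of affine space
over the open set $\{e\ne0\}$. Over each point of $|T|$, they send the open unit
polydisc onto itself. Thus $\Phi$ is a composite of three automorphisms of the
germ.
\end{pf}

We will use the Jacobian criterion in the following form. Let $\Spf R$ and
$U=\Spf(R\{z_1,\dots,z_n\}/I)$ be affine formal schemes, with $U$ smooth over
$R$ at a point $\eta$. Then there are $g_1,\dots,g_r\in I$, an $r\times r$ minor
$\delta$ of $(\partial g_i/\partial z_j)$ and an element $h\in R\{z\}$ such that
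\begin{equation}\label{jac}
hI\subset(g_1,\dots,g_r)\quad\text{and}\quad(h\delta)(\eta)\ne0 .
\end{equation}
Indeed, the criterion for $U_k\to\Spec R_k$ gives $g_1,\dots,g_r$ with
$\delta(\eta)\neq0$ that generate the ideal of $U_k$ at $\eta$. By flatness over
$R$, this ideal is $I_\eta/\mathfrak mI_\eta$. Since $I$ is finitely generated,
Nakayama's lemma provides $h$.

\begin{thm}[Strong fibration theorem]\label{strong}
Let $Z$ be a geometric realization of $X$, let $T=(Y\subset Q\leftarrow W)$ be
an object of $X/(C,O)$ and let $x\in|T|$. Then $x$ has an affinoid neighborhood
in $W$ which is a finite union of affinoid domains whose induced germs $T_i$
admit isomorphisms of germs over $T_i$
$$
T_i\times Z\simeq T_i\times\mathbf D^{n_i}.
$$
\end{thm}

\begin{pf}
We may assume that $W=\mathcal M(A)$ is affinoid. A trivialization over an
affinoid domain restricts to any smaller one. It is therefore enough to
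trivialize over finitely many affinoid domains whose union is a neighborhood of
$x$. This allows two reductions. We may \emph{shrink} $W$ to an affinoid
neighborhood of $x$. We may also \emph{cut} $W$: given finitely many affinoid
domains whose union is a neighborhood of $x$, we replace $W$ in turn by each of
those that contain $x$.

After cutting, $W$ maps into the generic fibre of an affine open subset of $S$.
Restricting $P$, $X$ and $Y$ over this subset changes neither of the germs $T$
and $T\times Z$, so we assume that $S=\Spf R$.

For $w\in|T|$, put $\sigma(w)=f(\tilde w)\in X(\widetilde{\mathcal H}(w))$. The
ambient space of $T\times Z$ is $W\times_{S_K}P_K$. A point of this space, with
projections $w$ and $v$, lies in $|T\times Z|$ if and only if
\begin{equation}\label{tubeeq}
w\in|T|\quad\text{and}\quad\tilde v=\sigma(w),
\end{equation}
the equality being taken over the residue field of that point. Let $\xi\in X$ be
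the image of $\sigma(x)$ and let $\Xi$ be its reduced closure in $P_k$. Then
$\Xi$ is proper over $S_k$. In particular it is quasi-compact and separated.

\medskip\noindent
\emph{Step 1. After cutting, there are an affine open subset $U\subset P$
containing $\xi$, a closed immersion $U\subset\widehat{\mathbf A}^n_S$ and an
$S_K$-morphism $a:W\to(\widehat{\mathbf A}^n_S)_K$ such that
$\widetilde{a(x)}=\sigma(x)$.}

Cover $\Xi$ by finitely many affine open subsets $U_i\subset P$ that meet it,
and hence contain $\xi$. Choose coordinates $z_{ij}$ that embed $U_i$ as a
closed formal subscheme of an affine space over $S$. The image of
$\mathcal O_{W,x}$ is dense in $\mathcal H(x)$, so we can lift
$z_{ij}(\sigma(x))\in\widetilde{\mathcal H}(x)$ to some
$a_{ij}\in\mathcal O_{W,x}$. After shrinking, $a_{ij}\in A$. It suffices to show
that the union of the affinoid domains
$$
W_i=\{w\in W:\ |a_{ij}(w)|\le1\text{ for all }j\}
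$$
is a neighborhood of $x$.

Suppose that it is not. Then some ultrafilter $\mathfrak U$ on $W$ converges to
$x$ and contains none of the $W_i$. Consider the ring of all
$b\in\mathcal O_{W,x}$ such that $|b|\le1$ on some member of $\mathfrak U$. It
contains every $b$ with $|b(x)|<1$ and no $b$ with $|b(x)|>1$. It is therefore
the full inverse image of a subring $\Lambda\subset\widetilde{\mathcal H}(x)$.
It contains the image of $R$. When $|b(x)|=1$, it contains $b$ or $1/b$, because
$\mathfrak U$ is an ultrafilter. Thus $\Lambda$ is a valuation ring of
$\widetilde{\mathcal H}(x)$ over $R$.

By the valuative criterion, $\sigma(x)$ extends to a morphism
$\Spec\Lambda\to\Xi$. As $\Lambda$ is local, this morphism lands in some $U_i$.
Then $z_{ij}(\sigma(x))\in\Lambda$ for all $j$, which means that
$W_i\in\mathfrak U$. This is a contradiction.

\medskip\noindent
\emph{Step 2. Let $I\subset R\{z\}$ be the ideal of $U$. After shrinking,
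$\widetilde{a(w)}=\sigma(w)$ for all $w\in|T|$, and the coordinates $t=z-a$
identify $T\times Z$ with the closed subgerm of $T\times\mathbf D^n$ defined by
the functions $g(a+t)$, $g\in I$.}

The scheme $\Xi_U=\Xi\cap U$ is closed in $\mathbf A^n_{S_k}$. Let
$\Gamma\subset Q_k\times\Xi_U$ be the reduced closure of the image of
$(\tilde x,\sigma(x))$. By anticontinuity, we may shrink $W$ so that
$(\tilde w,\widetilde{a(w)})$ lies in $\Gamma$ for every $w\in W$. The part of
$\Gamma$ lying over $Y$ is an integral scheme with two morphisms to $P_k$, namely
$f\circ\mathrm{pr}_1$ and $\mathrm{pr}_2$. They agree at the generic point. Hence
both factor through $\Xi$, and they are equal because $\Xi$ is separated. This
gives $\widetilde{a(w)}=\sigma(w)$ on $|T|$.

Again because $\Xi$ is separated, the graph $\Delta$ of the inclusion
$\Xi_U\to\Xi$ is closed in $\mathbf A^n_{S_k}\times P_k$. The condition
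$(\widetilde{a(w)},\tilde v)\in\Delta$ thus defines an open subset of
$W\times_{S_K}P_K$. By \eqref{tubeeq}, this subset contains $|T\times Z|$, and it
is contained in $W\times_{S_K}U_K$. We may therefore take $W\times_{S_K}U_K$ as
the ambient space of $T\times Z$. It is the subspace defined by $I$ in the
closed unit polydisc over $W$. Condition \eqref{tubeeq} now says that $w\in|T|$
and $|z_j-a_j|<1$ for all $j$, as required.

\medskip\noindent
\emph{Step 3. The trivialization.}

The scheme $X\cap U$ is quasi-compact, so it is covered by finitely many open
sets $\{h_l\delta_l\ne0\}$ as in \eqref{jac}. The functions
$e_l=(h_l\delta_l)(a)\in A$ then satisfy $\max_l|e_l|=1$ on $|T|$. Shrink $W$ so
that they have no common zero, and cut it into the rational domains on which one
of the $|e_l|$ is the largest. We are left with a single system
$g_1,\dots,g_r,h,\delta$, such that
$$
|h(a)|=|\delta(a)|=1\quad\text{on }|T| .
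$$
We number the variables so that
$\delta=\det(\partial g_i/\partial z_j)_{i,j\le r}$.

Let $A_0$ be the image of the map $R\{z\}\to A$, $z\mapsto a$. It is a bounded
subring, and $g(a+t)\in A_0[[t]]$ for every $g\in R\{z\}$. In particular
$|h(a+t)|=1$ on $|T\times\mathbf D^n|$, so $h(a+t)$ is invertible on this germ.
Hence $T\times Z$ is defined in $T\times\mathbf D^n$ by the first $r$ components
of
$$
\Phi(t)=\bigl(g_1(a+t),\dots,g_r(a+t),t_{r+1},\dots,t_n\bigr).
$$
On $|T|$ we have $|g_i(a)|<1$, because $\widetilde{a(w)}$ lies in $U_k$. The
linear part of $\Phi$ has determinant $\delta(a)$. By Lemma \ref{inverse}, $\Phi$
is an automorphism of $T\times\mathbf D^n$. It carries $T\times Z$ onto the
subgerm $t_1=\dots=t_r=0$, which is $T\times\mathbf D^{n-r}$.
\end{pf}

\section{Linearization}

In this section, $Z$ is any object of $X/(C,O)$ and $\pi:T\times Z\to T$ denotes
the first projection. An abelian sheaf $M$ on the site of objects over $Z$ has a
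direct image $j_*M$ on $X/(C,O)$, given by $(j_*M)(T)=M(T\times Z)$. The functor
$j_*$ is right adjoint to restriction, which is exact, so $j_*$ preserves
injectives. The adjunction also gives an isomorphism
\begin{equation}\label{adj}
u_*M_Z\simeq p_*j_*M,\qquad s\mapsto(\rho^*s)_T .
\end{equation}

\begin{lem}\label{flasque}
If all realizations of $M$ are flasque, then $j_*M$ is $p_*$-acyclic.
\end{lem}

\begin{pf}
Choose an injective resolution $M\to\mathcal I^\bullet$. Inclusions of open
subobjects are monomorphisms, so injective sheaves have flasque realizations. A
bounded below exact complex of flasque sheaves stays exact under any direct
image. Applying this to $\pi_*$ for each $T$, we see that $j_*\mathcal I^\bullet$
is an injective resolution of $j_*M$. Applying it to $u_*$ and using
\eqref{adj}, we see that $p_*j_*\mathcal I^\bullet$ is a resolution of $p_*j_*M$.
\end{pf}

Let $\mathcal G^\bullet$ be Godement's flasque resolution \cite[II.4.3]{God}.
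Thus a section of $\mathcal G^0\mathcal F$ is an arbitrary family of elements of
the stalks, and one iterates on cokernels. For a continuous map $g$, a morphism
$g^{-1}\mathcal F\to\mathcal F'$ acts on such families. It therefore induces a
morphism $g^{-1}\mathcal G^\bullet\mathcal F\to\mathcal G^\bullet\mathcal F'$,
compatibly with composition. For a complex $\mathcal F^\bullet$, we write
$\mathcal G(\mathcal F^\bullet)$ for the total complex of
$\mathcal G^\bullet\mathcal F^\bullet$.

\begin{dfn}
Let $E$ be a finitely presented module on $X/(C,O)$. Its \emph{linearized de
Rham complex} along $Z$ is the complex of sheaves $L_Z(E)$ with realizations
$$
L_Z(E)_T=\pi_*\,\mathcal G\bigl(\DR_{T\times Z/T}(E_T)\bigr)
$$
and with transition maps given by pull-back of forms.
\end{dfn}

This complex is contravariant in $Z$. It has an augmentation $E\to L_Z(E)$, whose
realization on $T$ represents the natural map
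$E_T\to R\pi_*\DR_{T\times Z/T}(E_T)$.

\begin{prop}\label{lin}
The terms of $L_Z(E)$ are $p_*$-acyclic, and $\rho^*$ induces an isomorphism of
complexes
$$
u_*\mathcal G(E_Z\otimes\Omega^\bullet_Z)\simeq p_*L_Z(E).
$$
In particular, $Ru_*(E_Z\otimes\Omega_Z^\bullet)\simeq Rp_*L_Z(E)$.
\end{prop}

\begin{pf}
Let $M^{q,r}$ be the sheaf over $Z$ whose realization on $g:T'\to Z$ is
$\mathcal G^r\bigl(g^*(E_Z\otimes\Omega^q_Z)\bigr)$. Since $E$ is a crystal,
$\rho^*(E_Z\otimes\Omega^q_Z)$ is the term of degree $q$ of
$\DR_{T\times Z/T}(E_T)$. Hence $j_*M^{q,r}$ is the term of bidegree $(q,r)$ of
$L_Z(E)$. It is $p_*$-acyclic by Lemma \ref{flasque}, and \eqref{adj} gives the
required isomorphism in each bidegree. These isomorphisms commute with the
differentials because \eqref{pull} does.
\end{pf}

\section{Grothendieck topology and overconvergence}

Affinoid domains are closed subsets, and direct image from a closed subset
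commutes with restriction to a tube. Tate's theorem can therefore be used on
tubes as it stands.

\begin{lem}\label{tate}
Let $\pi:T'\to T$ be a morphism of germs. Suppose that the ambient space $W$ of
$T$ is affinoid and is a finite union of affinoid domains $W_i$. For
$\underline i=(i_0,\dots,i_m)$, let
$\pi_{\underline i}:T'_{\underline i}\to T_{\underline i}$ be the base change of
$\pi$ to $W_{i_0}\cap\dots\cap W_{i_m}$. If all $\pi_{\underline i}$ are acyclic,
then so is $\pi$.
\end{lem}

\begin{pf}
Let $\mathcal F$ be a finitely presented $\mathcal O_T$-module, with pull-back
$\mathcal F_{\underline i}$ to $T_{\underline i}$. We write $\iota$ for all the
closed inclusions involved. We claim that the \v Cech complex
$$
0\to\DR_{T'/T}(\mathcal F)\to\prod_i\iota_*\DR_{T'_i/T_i}(\mathcal F_i)\to
\prod_{i,j}\iota_*\DR_{T'_{ij}/T_{ij}}(\mathcal F_{ij})\to\cdots
$$
is exact in each de Rham degree. Near a point $y\in|T'|$, the first term is the
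restriction of a coherent sheaf $\mathcal M$. The stalk of the complex at $y$ is
a direct limit over the small affinoid neighborhoods $N$ of $y$. For each $N$ we
have the augmented \v Cech complex of $\mathcal M$ for the covering of $N$ by the
affinoid domains $N\times_WW_i$. The claim follows from Tate's theorem.

The case $T'=T$ gives a resolution of $\mathcal F$ by the sheaves
$\prod\iota_*\mathcal F_{\underline i}$. The natural map
$\mathcal F\to\pi_*\DR_{T'/T}(\mathcal F)$ extends to the two resolutions. Since
$\iota_*$ is exact, the hypothesis gives
$$
\iota_*\mathcal F_{\underline i}\simeq
R\pi_*\iota_*\DR_{T'_{\underline i}/T_{\underline i}}(\mathcal F_{\underline i})
$$
for every $\underline i$. We conclude by passing to total complexes.
\end{pf}

The next lemma serves only to translate the main theorem into Berthelot's
language. Let $X\subset P$ be a good embedding and let $V$ be an open subset of
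$\tube{\overline X}_P$. Write $V_0$ for the associated rigid space,
$\epsilon:V_0\to V$ for the morphism of sites, and $i$ for the closed inclusion
of $V\cap\tube X_P$ in $V$.

A \emph{strict neighborhood} is an admissible open subset $V'$ of the rigid tube
of $\overline X$ that forms an admissible covering together with the rigid tube
of $\overline X\setminus X$. One sets $j^\dagger=\varinjlim j'_*j'^{-1}$, where
$j'$ runs through the inclusions $V'\cap V_0\subset V_0$. This functor is exact,
and its values vanish on the tube of $\overline X\setminus X$
\cite[\S2.1]{Ber}.

\begin{lem}\label{dagger}
Suppose that $V$ is good. Let $\mathcal F$ be a coherent sheaf on $V$ and
$\mathcal F_0$ the corresponding sheaf on $V_0$. The natural map
$\mathcal F\to R\epsilon_*j^\dagger\mathcal F_0$ induces an isomorphism
$$
i_*i^{-1}\mathcal F\simeq R\epsilon_*j^\dagger\mathcal F_0 .
$$
\end{lem}

\begin{pf}
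Both sides vanish outside $\tube X_P$, so we compute the stalk at a point
$x\in V\cap\tube X_P$. Let $N$ be an affinoid neighborhood of $x$. Applying
$j^\dagger$ to an injective resolution of $\mathcal F_0$ gives a resolution of
$j^\dagger\mathcal F_0$ by filtered direct limits of injective sheaves. Cohomology
on $N_0$ commutes with such limits, since $N_0$ is quasi-compact and
quasi-separated. Hence
$$
(R^q\epsilon_*j^\dagger\mathcal F_0)_x
=\varinjlim_NH^q(N_0,j^\dagger\mathcal F_0)
=\varinjlim_{V'}\varinjlim_NH^q(N_0\cap V',\mathcal F_0).
$$
A fixed $V'$ contains $N_0$ for all small $N$. Indeed, an affinoid neighborhood of
$x$ is a finite union of affinoid domains, each of which lies in $V'$ or in the
tube of $\overline X\setminus X$, and those of the second kind are compact and
miss $x$. The limit is therefore $\varinjlim_NH^q(N_0,\mathcal F_0)$. By Tate's
theorem, this is $\mathcal F_x$ for $q=0$ and zero for $q>0$.
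\end{pf}

\section{Cohomology}

\begin{thm}[Le Stum]\label{derham}
Let $Z=(X,V)$ be a geometric realization of $X$ over $(C,O)$, and let $E$ be a
finitely presented module on $X/(C,O)$. There is a canonical isomorphism
$$
Rp_{X/C,O*}E\simeq Ru_*(E_Z\otimes_{\mathcal O_Z}\Omega^\bullet_Z).
$$
\end{thm}

\begin{pf}
By Proposition \ref{poincare} below, the augmentation $E\to L_Z(E)$ is a
quasi-isomorphism. Apply $Rp_*$ and use Proposition \ref{lin}.
\end{pf}

The construction involves no choice. The isomorphism is functorial in $E$ and in
$Z$, and it is linear over the functions on $(C,O)$.

\begin{prop}\label{poincare}
If $Z$ is a geometric realization of $X$, the projection $T\times Z\to T$ is
acyclic for every object $T$ of $X/(C,O)$.
\end{prop}

\begin{pf}
The question is local on $|T|$, so we may replace $W$ by an affinoid neighborhood
as in Theorem \ref{strong}. Over each of the affinoid domains given there, and
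hence over their intersections, the projection is a product with an open
polydisc. We conclude by Lemma \ref{tate} and the following lemma.
\end{pf}

\begin{lem}\label{disc}
For any germ $T$, the projection $\pi:T'=T\times\mathbf D^n\to T$ is acyclic.
\end{lem}

\begin{pf}
The question is local on $|T|$. We may thus assume that $W$ is affinoid and that
$\mathcal F$ is the restriction of a coherent sheaf. Let
$q:T'\times\mathbf B\to T'$ be the projection, let $\tau$ be the coordinate on
$\mathbf B$, and let $i_0,i_1$ be the sections $\tau=0$ and $\tau=1$. Put
$\mathcal C^\bullet=\DR_{T'\times\mathbf B/T}(\mathcal F)$.

The map $q:|T'\times\mathbf B|\to|T'|$ is proper. Its fibre at a point $y$ has a
basis of neighborhoods of the form $N\times\{|\tau|\le\lambda\}$ in the ambient
space. Here $N$ is an affinoid neighborhood of $y$ and $\lambda>1$ lies in
$\sqrt{|K^\times|}$. These neighborhoods are affinoid, so proper base change and
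Tate's theorem give
$$
Rq_*\mathcal C^\bullet=q_*\mathcal C^\bullet .
$$
They also show that a section of $q_*\mathcal C^\bullet$ has, near $y$, a unique
expansion
$$
\alpha=\sum_{m\ge0}\omega_m\tau^m+d\tau\wedge\sum_{m\ge0}\eta_m\tau^m .
$$
The $\omega_m$ and $\eta_m$ are relative forms with coefficients in $\mathcal F$
on one affinoid neighborhood $N$ of $y$, and their norms are $O(\lambda^{-m})$ for
some $\lambda>1$. Since $K$ has characteristic zero, $1/(m+1)$ exists and its
absolute value grows at most polynomially. Hence the series
$$
\int_0^1\alpha:=\sum_{m\ge0}\frac{\eta_m}{m+1}
$$
converges on $N$. Restriction maps and $d$ are continuous on affinoids. We
therefore obtain a map of sheaves
$q_*\mathcal C^\bullet\to\DR^{\bullet-1}_{T'/T}(\mathcal F)$, and termwise
differentiation gives
$$
d\int_0^1\alpha+\int_0^1d\alpha=\sum_{m\ge1}\omega_m=i_1^*\alpha-i_0^*\alpha .
$$
It follows that $i_0^*$ and $i_1^*$ induce the same morphism
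$R(\pi q)_*\mathcal C^\bullet\to R\pi_*\DR_{T'/T}(\mathcal F)$.

Now let $s:T\to T'$ be the zero section. The formula $(t,\tau)\mapsto\tau t$
defines a morphism of germs $\kappa:T'\times\mathbf B\to T'$ over $T$, with
$\kappa i_1=\Id$ and $\kappa i_0=s\pi$. On $R\pi_*\DR_{T'/T}(\mathcal F)$ we thus
have
$$
\Id=i_1^*\kappa^*=i_0^*\kappa^*=\pi^*s^* .
$$
Since also $s^*\pi^*=\Id$ on $\mathcal F$, the map $\pi^*$ is an isomorphism.
\end{pf}

We turn to rigid cohomology. Let $B$ be a formal scheme and $E$ an overconvergent
isocrystal on $X/B$. As in \cite{LS2}, the statement below views $E$ as a finitely
presented module through the equivalence of \cite{LS1}. We need only the
description of this equivalence. On a good embedding $X\subset P$, the two
realizations of $E$ are locally $i^{-1}\mathcal F$ and $j^\dagger\mathcal F_0$,
for one coherent module with connection $\mathcal F$ defined near the tube, and
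this correspondence is compatible with pull-back.

\begin{prop}\label{rigcomp}
Let $p:X\to C$ be a morphism of varieties over $B_k$, let $C\subset S$ be a good
formal embedding over $B$, and let $E$ be an overconvergent isocrystal on $X/B$.
Denote by $i_C$ the inclusion of $\tube C_S$ in $\tube{\overline C}_S$. Then
$$
R\epsilon_*Rp_{\rig}E\simeq i_{C*}Rp_{X/C,S_K*}E .
$$
\end{prop}

\begin{pf}
Suppose that $X$ has a good embedding into a formal $S$-scheme $P$ that is proper
and smooth at $X$. (Goodness is in fact automatic, by
\cite[Corollary 2.2]{LS1}.) The general case is treated in the appendix.

Put $Z=(X,P_K)$. Let $\bar u:\tube{\overline X}_P\to\tube{\overline C}_S$ be the
induced map and $\bar u_0$ its rigid counterpart. By definition,
$Rp_{\rig}E=R\bar u_{0*}\mathcal R^\bullet$, where $\mathcal R^\bullet$ is the
relative de Rham complex of the isocrystal. Locally, $\mathcal R^\bullet$ has the
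form $j^\dagger(\mathcal F_0\otimes\Omega^\bullet)$. Lemma \ref{dagger}, applied
to each term, gives
\begin{equation}\label{dict}
R\epsilon_*\mathcal R^\bullet=\epsilon_*\mathcal R^\bullet
=i_*(E_Z\otimes\Omega_Z^\bullet).
\end{equation}
Since $\epsilon\bar u_0=\bar u\epsilon$ and $\bar ui=i_Cu$, we obtain
$$
R\epsilon_*Rp_{\rig}E=R\bar u_*i_*(E_Z\otimes\Omega_Z^\bullet)
=i_{C*}Ru_*(E_Z\otimes\Omega_Z^\bullet).
$$
It remains to apply Theorem \ref{derham}.
\end{pf}

When $B=S=\Spf\mathcal V$ and $C=\Spec k$, the tube of $C$ is a point, and we get
the following.

\begin{cor}
For every algebraic variety $X$ over $k$, every overconvergent isocrystal $E$ on
$X/K$ and every $i\ge0$,
$$
H^i_{\rig}(X/K,E)\simeq H^i((X/\mathcal V)_{\AN^\dagger},E).
$$
\end{cor}

\appendix
\section{Zariski localization}

Let $X$ be any variety over $C$. Choose a locally finite open covering
$X=\bigcup X_i$ and a geometric realization $Z_i$ of each $X_i$ over $(C,O)$. For
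instance, one can embed small affine open subsets into projective spaces over
$S$.

For $\underline i=(i_0,\dots,i_m)$, the product
$Z_{\underline i}=Z_{i_0}\times\dots\times Z_{i_m}$ is a geometric realization of
$X_{\underline i}=X_{i_0}\cap\dots\cap X_{i_m}$, with formal scheme
$P_{i_0}\times_S\dots\times_SP_{i_m}$. The disjoint unions
$Z(m)=\coprod_{\underline i}Z_{\underline i}$ form a simplicial object of
$X/(C,O)$. We write $u_m$ for their structural maps.

\begin{prop}\label{cech}
For every finitely presented module $E$ on $X/(C,O)$,
$$
Rp_*E\simeq\Tot\Bigl(m\mapsto
u_{m*}\mathcal G\bigl(E_{Z(m)}\otimes\Omega^\bullet_{Z(m)}\bigr)\Bigr).
$$
\end{prop}

\begin{pf}
By Proposition \ref{lin}, it suffices to show that
$E\to\Tot L_{Z(\bullet)}(E)$ is a quasi-isomorphism. Let $T=(Y,W)$ be an object
and put $T_{\underline i}=(f^{-1}X_{\underline i},W)$. The tubes $|T_i|$ form a
closed covering of $|T|$. It is locally finite: by anticontinuity, $f(\tilde w)$
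lies in the closure of $f(\tilde x)$ for all $w\in|T|$ near a given point $x$, so
a small neighborhood of $x$ meets only those $|T_i|$ that contain $x$.

Let $\iota_{\underline i}$ be the inclusion of $|T_{\underline i}|$ in $|T|$. We
have $E_{T_{\underline i}}=\iota_{\underline i}^{-1}E_T$ and
$T\times Z_{\underline i}=T_{\underline i}\times Z_{\underline i}$. By Proposition
\ref{poincare}, the complex $L_{Z(m)}(E)_T$ is therefore a resolution of the
locally finite product
$\prod_{\underline i}\iota_{\underline i*}\iota_{\underline i}^{-1}E_T$. As $m$
varies, these products form a resolution of $E_T$, because their stalks at a point
$x$ form the cochain complex of a non empty simplex with coefficients in
$E_{T,x}$.
\end{pf}

We can now finish the proof of Proposition \ref{rigcomp}. Take $O=S_K$. When there
is no global embedding, $Rp_{\rig}E$ is defined by glueing: it is the derived
direct image of the de Rham complex of the isocrystal on the simplicial rigid
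space attached to $Z(\bullet)$. The identification \eqref{dict} is an isomorphism
of complexes of sheaves, compatible with pull-back, and $R\epsilon_*$ is computed
in each simplicial degree separately. Hence \eqref{dict} holds on the simplicial
space. The same computation as before identifies $R\epsilon_*Rp_{\rig}E$ with the
image under $i_{C*}$ of the total complex in Proposition \ref{cech}, that is, with
$i_{C*}Rp_*E$.

\end{document}
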